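# The optimal convergence time of smooth average consensus over anonymous time-varying directed networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast $N$ anonymous nodes that know their out-degrees can average their inputs over a time-varying directed network. The worst-case guarantees for push-sum are exponential in $N$, and it is natural to ask whether memory, momentum or nonlinear updates can make the time polynomial. We prove that they cannot. Every scheme whose updates are differentiable in the data needs $N^{N/2}2^{-O(N)}$ steps, even with unlimited memory and message size and even if every graph is strongly connected. The proof builds a virtual network, a signed mixture of real ones, in which a second and wrong mass evolves autonomously. We also give a linear scheme, based on ratio consensus with mass counters, that needs $N^{N/2}2^{O(N)}$ steps. The optimal time is thus determined up to a factor $2^{O(N)}$. The lower bound carries over to distributed optimization with perfectly conditioned costs.

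## I. Introduction

Most distributed estimation and optimization methods are built on averaging, and they inherit its speed. That speed is well understood when links are bidirectional. When links are one-way and change over time, as with mobile nodes of unequal radio range, the worst-case guarantees for consensus iterations are exponential in the number $N$ of nodes. This paper asks whether a better iteration could avoid this.

A first class of algorithms works on *undirected graphs*. Quadratic time is achievable on time-varying graphs [1], and one extra variable per node gives linear time on fixed graphs [2]. Olshevsky and Tsitsiklis [3] proved a quadratic lower bound for all differentiable updates of a single scalar per node. They asked how much can be gained by keeping extra variables.

A second class is formed by *push-sum*, or *ratio consensus* [4], [5], which works on directed graphs if nodes know their out-degrees. It underlies the standard optimization methods for such graphs [6]–[8]. Mass counters make it robust to packet losses [9], and Bof, Carli, Notarstefano, Schenato and Varagnolo [10] used them to obtain an asynchronous Newton-Raphson method. If the network is strongly connected over blocks of $B$ steps, the analysis of Nedić and Olshevsky [6] gives a convergence time of $N^{NB}$, up to polynomial and logarithmic factors. They point out this exponential dependence and call for effective bounds on time-varying directed graphs. Exponentially slow examples are known for particular iterations [11], and refined rates are known under random communication [12]. Neither says what the best iteration can do.

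A third class gives up *anonymity* or *smoothness*. Nodes with distinct labels can flood their inputs, and private random numbers also lead to linear time [13]. Deterministic anonymous nodes can use their input values as labels. History trees [14] then yield the exact average in $2N-2$ steps for $B=1$ [15], and very recent work settles termination in this model [16]. These deterministic algorithms test real inputs for exact equality. Such discontinuous updates are excluded in [3] because of their sensitivity to quantization.

To our knowledge, it has remained open whether any smooth anonymous scheme averages in polynomial time over time-varying directed graphs. We know of no superpolynomial lower bound for this class, and of no upper bound with an exponent better than that of push-sum.

*The main contribution of this work is to show that no such scheme exists, and that for fixed $B$ and fixed accuracy the optimal time $T$ satisfies*
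$$\log T=\tfrac N2\log N+O(N).$$
The upper bound also removes $B$ from the exponent.

The analyses in [9], [10] describe the communication as a linear system on a virtual network, and read off what is computed from the mass that this system preserves. For the upper bound, we adapt their counters to hold mass on the links until the nodes know how to credit it. For the lower bound we design a different virtual network that hides part of the true mass.

We also borrow linearization at a consensus point from [3], indistinguishability through graph fibrations from [17], and the computation of class sizes from [15]. Measuring a signed mixture by the $\ell_1$ norm of its weights is familiar from quasi-probability methods [18].

Section II formulates the problem and Section III collects the building blocks. Section IV presents the algorithm. Section V derives the dynamical systems behind both bounds, and Section VI proves the bounds. Section VII gives numerical values and Section VIII concludes.

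## II. Problem Formulation and Assumptions

Each node $i\in\{1,\dots,N\}$ holds an input $u_i\in\mathbb R$ and wants to estimate $\bar u=\frac1N\sum_i u_i$. At step $k=0,1,\dots$ the nodes communicate over a directed graph $\mathcal G(k)$ without self-loops. The edge $(j,i)$ means that $i$ hears $j$. We call $\{mB,\dots,(m+1)B-1\}$, $m\ge 0$, a *block*.

**Assumption II.1 (Connectivity).** The union of the graphs in each block is strongly connected.

**Assumption II.2 (Local knowledge).** Every node knows $N$ and $B$. Node $i$ knows its out-degree $d_i(k)$ before it transmits at step $k$.

Node $i$ stores a *control variable* $c_i(k)$, taking values in an arbitrary set, and a real vector $\xi_i(k)$, its *data variable*. Initially $c_i(0)=c^o$ and $\xi_i(0)=u_i$. At step $k$ it broadcasts $(c_i,d_i,\xi_i)$. It receives the messages of its in-neighbors $j_1,\dots,j_m$ in an order chosen by the network. With
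$$\lambda=\big(c_i,d_i,(c_{j_1},d_{j_1}),\dots,(c_{j_m},d_{j_m})\big),$$
it then updates
$$c_i^+=\Gamma(\lambda),\qquad \xi_i^+=F_\lambda(\xi_i,\xi_{j_1},\dots,\xi_{j_m}). \tag{1}$$
Its estimate is $x_i(k)=H_{c_i(k)}(\xi_i(k))$. We call (1) a *smooth anonymous scheme* if it has the following features.

- **F1) Anonymous:** $c^o$, $\Gamma$ and the families $F$, $H$ are deterministic and common to all nodes.
- **F2) Smooth:** every $F_\lambda$ and every $H_c$ is differentiable.
- **F3) Otherwise unrestricted:** $\Gamma$ is arbitrary, and the dimension of $\xi_i$ may be any function of $c_i$.

The scheme has *accuracy $\varepsilon$ at time $k$* if
$$\max_i|x_i(k)-\bar u|\le\varepsilon\|u\|_\infty \tag{2}$$
for all inputs, all graph sequences satisfying Assumption II.1, and all orders of reception. Let $T_\varepsilon(N,B)$ be the least $T$ for which some smooth anonymous scheme has accuracy $\varepsilon$ at all times $k\ge T$.

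**Remark II.3.** The control variable can hold a clock, the push-sum weight, or everything that the node has observed about the topology. The class therefore contains push-sum and all anonymous linear iterations with memory, momentum, or time-varying and topology-dependent gains. It also contains their differentiable nonlinear variants.

## III. Building blocks

### A. Ratio consensus

In ratio consensus every node hands shares of two variables $y_i,z_i$ to its out-neighbors and keeps the rest. In vector form,
$$y^+=My,\qquad z^+=Mz,$$
with $M$ column-stochastic. The masses $\mathbf 1^Ty$ and $\mathbf 1^Tz$ are preserved. If $y(0)=u$ and $z(0)=\mathbf 1$, a common limit of the ratios $y_i/z_i$ must therefore equal $\bar u$.

### B. Mass counters

In [9], [10] a receiver credits mass through differences of running sums. Mass that has been sent and not yet credited sits on a virtual node attached to the link, so that the augmented system remains column-stochastic. We use the fact that crediting can be postponed. By linearity, even the size of the shares can be decided after the transmission, provided that sender and receiver decide in the same way.

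### C. Views

The *view* of node $i$ is the control variable defined by $c_i(0)=c^o$ and
$$c_i(k+1)=\Big(c_i(k),\ d_i(k),\ \text{the multiset of received pairs }(c_j(k),d_j(k))\Big).$$
Nodes with equal views form a *class*. The partition into classes can only become finer with time. A block starting at $k_0$ is *regular* if the partitions at times $k_0$ and $k_0+B$ coincide. The next lemma adapts an argument of [15].

**Lemma III.1.** *At most $N-1$ blocks are not regular. At time $k_0+NB$, every node can tell from its view whether the block starting at $k_0$ is regular. If it is, then at each step $t$ of the block:*

- *all nodes of a class $v$ have the same out-degree $d_v(t)$;*
- *all nodes of a class $w$ have the same number $m_{wv}(t)$ of in-neighbors in $v$.*

*Moreover, at time $k_0+NB$ every node knows these numbers and the size $n_v$ of every class.*

*Proof.* A block that is not regular increases the number of classes, which proves the first claim.

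Fix $j$. The set of nodes whose view contains $c_j(k_0+B)$ gains a member in every later block, until it contains all nodes. Hence at time $k_0+NB$ every node knows the set of all views at time $k_0+B$. The block is regular exactly when no two of them extend the same view at time $k_0$. In that case the partition is constant during the block, and $d_v(t)$ and $m_{wv}(t)$ can be read from those views.

Counting the edges that leave $v$ gives
$$n_v\sum_t d_v(t)=\sum_w n_w\sum_t m_{wv}(t).$$
Let $n'$ be another solution. Then $n'_v/n_v$ is a weighted mean of the ratios $n'_w/n_w$ over the classes $w$ that hear $v$, with positive weights. By strong connectivity, the maximum ratio is attained at every class. Thus $n$ is determined by these equations and $\sum_v n_v=N$. ∎

## IV. The deferred Ratio Consensus (d-RC)

The algorithm runs in *epochs* of $2N$ blocks. In the first block the nodes broadcast their estimates and accumulate what they hear. If that block is regular, they later choose shares that balance the flows which took place in it.

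We first define the shares. All choices below are made by a fixed rule from the data of Lemma III.1, so all nodes agree on them.

Call a node *solitary* if it is alone in its class. Each class with at least two nodes is a *group*. The set $S$ of solitary nodes, if nonempty, is one further group. The number $K$ of groups satisfies
$$K-1\le N/2. \tag{3}$$

For distinct groups $g,h$, draw an arc $g\to h$ if $m_{wv}(t)>0$ for some classes $v\subseteq g$, $w\subseteq h$ and some step $t$ of the block. We call $(v,t)$ a *witness* of the arc. This graph is strongly connected.

Select a strongly connected spanning subgraph with at most $2(K-1)$ arcs, for instance the union of an in-tree and an out-tree with the same root. Select one witness for each of its arcs. Let $r_g$ be the number of selected arcs that leave $g$. Put
$$\beta_v(t)=\begin{cases}1+1/B&\text{if }(v,t)\text{ is a selected witness},\\ 1/B&\text{otherwise,}\end{cases}$$
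$$R_{gh}=\sum_t\sum_{v\subseteq g}\sum_{w\subseteq h}n_w\,m_{wv}(t)\,\beta_v(t),\qquad R_g=\sum_hR_{gh},$$
where $h=g$ is allowed. The matrix $(R_{gh})$ is irreducible. By the Perron–Frobenius theorem there is a unique positive vector $\pi$ with
$$\sum_g\pi_gR_{gh}=\pi_hR_h\quad\text{for all }h,\qquad \max_g\pi_g=\frac1{2N^2}. \tag{4}$$
For a class $v\subseteq g$, define
$$\gamma_v(t)=\pi_g\beta_v(t),\qquad \sigma_v=\sum_t\gamma_v(t)\,d_v(t).$$
Here $\gamma_v(t)$ is the share that a node of $v$ sends on each out-edge at step $t$, and $\sigma_v$ is the total that it sends.

**Algorithm 1: d-RC for node $i$.** Views are broadcast and updated at every step. Classes refer to the start $k_0$ of the current epoch, and $w$ is the class of $i$.

*Initialization*

1. Set $x_i\leftarrow u_i$.

*Data Transmission and Reception* (block 1 of the epoch)

2. Set the counters $\rho_i^{(v)}(k_0)\leftarrow0$.
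3. At each step $t$, broadcast $x_i$. Set $\rho_i^{(v)}(t+1)$ to $\rho_i^{(v)}(t)$ plus the sum of the values received from class $v$.

*Crediting* (at the end of block $N$)

4. If block 1 was not regular, keep $x_i$ and wait for the next epoch.
5. Otherwise compute
$$y_i\leftarrow(1-\sigma_w)x_i+\sum_{t,v}\gamma_v(t)\big(\rho_i^{(v)}(t+1)-\rho_i^{(v)}(t)\big),$$
$$z_i\leftarrow1-\sigma_w+\sum_{t,v}\gamma_v(t)\,m_{wv}(t).$$

*Estimate Update* (blocks $N+1,\dots,2N$)

6. Take part in flooding the values $(y_s,z_s)$, $s\in S$, each tagged with the class of $s$.
7. At the end of the epoch, set $x_i\leftarrow y_i/z_i$ if $i\notin S$, and $x_i\leftarrow\sum_{s\in S}y_s\big/\sum_{s\in S}z_s$ if $i\in S$.

The tags in line 6 are unambiguous because the nodes of $S$ are solitary, and $N$ blocks suffice for the flood. The views determine all shares, all $z_i$, and which flooded values a node has received. Every operation on the data is thus linear, with coefficients fixed by the control variables, and d-RC satisfies F1–F3.

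## V. Dynamical system interpretation

We first write d-RC as a linear system. We then do the same for an arbitrary smooth scheme on a special family of graphs.

### A. One epoch of d-RC

**Proposition V.1.** *If the first block of an epoch is regular, the epoch maps $x$ to $Wx$, where $W$ is doubly stochastic and $W_{ii}\ge 1/(2N)$. For every edge $(j,i)$ of that block, $W_{ij}\ge\gamma/N$, where $\gamma=\min_g\pi_g/B$.*

*Proof.* For $v\subseteq g$ we have $\sum_t\beta_v(t)\le1+r_g\le N$. Together with $d_v(t)\le N$ and (4), this gives $\sigma_v\le1/2$.

Line 5 reads $y=Mx$ and $z=M\mathbf 1$. For a node $j$ of class $v$, the entry $M_{jj}$ equals $1-\sigma_v$. For $i\neq j$, the entry $M_{ij}$ is the sum of $\gamma_v(t)$ over the steps at which $i$ hears $j$. Thus $M$ is column-stochastic, $M_{jj}\ge1/2$, and $M_{ij}\ge\gamma$ on edges.

By (4), every group $h$ satisfies
$$\sum_{i\in h}z_i=|h|-\pi_hR_h+\sum_g\pi_gR_{gh}=|h|.$$
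Since $z_i$ is constant on classes, $z_i=1$ for $i\notin S$.

Let $\Pi$ be the matrix that averages the coordinates in $S$ and fixes the others. Line 7 gives $W=\Pi M$, and $W\mathbf 1=\Pi z=\mathbf 1$. Both factors are column-stochastic, and $W_{ij}\ge M_{ij}/N$. ∎

### B. Paired networks

Let $N\ge6$ and $L=\lfloor N/2\rfloor-1$, and fix an integer $\Delta\ge2$. Arrange $2(L+1)$ nodes in *pairs* $\{a_j,b_j\}$, $j=0,\dots,L$. For $1\le j\le L-1$ put
$$I_j=\{\max(0,j-\Delta),\dots,j-1\},\qquad \ell_j=|I_j|=\min(j,\Delta).$$
The pairs are joined by three kinds of *channels*:

- forward channels $j\to j+1$, for $0\le j\le L-1$;
- backward channels $j\to i$, for $1\le j\le L-1$ and $i\in I_j$;
- return channels $L\to0$ and $L\to1$.

Through a channel $j\to i$, each node of pair $i$ hears exactly one node of pair $j$. The *wiring* $P_{ij}$ has rows $a_i,b_i$ and columns $a_j,b_j$, and is one of
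$$P_==\begin{bmatrix}1&0\\0&1\end{bmatrix},\quad P_\times=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad P_a=\begin{bmatrix}1&0\\1&0\end{bmatrix},\quad P_b=\begin{bmatrix}0&1\\0&1\end{bmatrix}.$$

Each pair is in a *mode*, which fixes the wirings of the channels that leave it. Channels not mentioned are wired by $P_=$.

- Pair $0$ has a single mode, *idle*.
- Pair $j$, for $1\le j\le L-1$, is either idle or in a mode $i\in I_j$. In mode $i$, the channel $j\to j+1$ is wired by $P_b$ and the channel $j\to i$ by $P_a$.
- Pair $1$ has one more mode, *crossed*, in which $1\to0$ is wired by $P_\times$.
- Pair $L$ has two modes. In the first, $L\to0$ is wired by $P_\times$. In the second, $L\to1$ is.

If $N$ is odd we add a node $e$, treated as a pair with one member. It is heard by $a_0$ and $b_0$, through a channel with wiring $[1\ 1]^T$. It hears $a_L$ and $b_L$ through two channels. These are wired by $[1\ 0]$ and $[0\ 1]$ in the first mode of pair $L$, and the other way round in the second.

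A choice of one mode per pair defines a *paired graph*. Its in-degrees and out-degrees are at most $\Delta+2$.

**Lemma V.2.** *Every paired graph is strongly connected. The out-degree of a node depends only on its pair, and not on the modes.*

*Proof.* Adding $e$ preserves both properties, so we ignore it. The wirings $P_=$ and $P_\times$ give one out-edge to each sender. The wirings $P_a$ and $P_b$ always occur together, and jointly give two to each sender. The out-degree in pair $j$ is therefore the number $D_j$ of channels that leave $j$.

The graph of channels is strongly connected, so there are numbers $f_j>0$ with $D_if_i=\sum_{j\to i}f_j$. Put the flow $f_j$ on every edge that leaves a node of pair $j$. Inflow equals outflow at every node. Hence every edge lies on a directed cycle, and it suffices to check weak connectivity.

Following forward channels backwards joins every node to $a_0$ or $b_0$. The path $b_0,b_1,\dots,b_L$ and the edge $(a_0,a_1)$ are always present. The return channel wired by $P_\times$ joins $b_L$ to $a_0$ or $a_1$. So $a_0$ and $b_0$ are joined. ∎

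A *paired sequence* has a paired graph at the last step of each block and no edges at the other steps. Messages are received in a fixed order of the channels. Every paired sequence satisfies Assumption II.1.

**Proposition V.3.** *Run a smooth anonymous scheme on a paired sequence with input $su$, $s\in\mathbb R$. Let $\Xi_j(k)$ be the matrix whose rows are the derivatives at $s=0$ of the data variables of pair $j$. There are matrices $C_i(k)$, $E_{ij}(k)$ and vectors $h(k)$, independent of the modes, such that*
$$\Xi_i(k+1)=\Xi_i(k)\,C_i(k)+\sum_{j\to i}P_{ij}(k)\,\Xi_j(k)\,E_{ij}(k), \tag{5}$$
*where the sum is absent at steps without edges. The derivatives of the estimates of pair $0$ form the vector $\Xi_0(k)h(k)$.*

*Proof.* We claim that the control variable of a node depends only on its pair and on $k$, and that the same holds for its data variable when $s=0$. This is true for $k=0$.

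Suppose it holds at time $k$. At a step with edges, a node receives one message per incoming channel. By Lemma V.2, the content of that message at $s=0$ does not depend on which member of the sending pair is heard. So $\lambda$, and at $s=0$ all arguments of $F_\lambda$, depend only on the pair and on $k$. The same is true at steps without edges. This proves the claim.

The Jacobians of $F_\lambda$ and $H_c$ at $s=0$ thus depend only on the pair and on $k$. The chain rule gives (5) and the last statement. ∎

### C. A virtual network with a second mass

We now mix the modes with weights that sum to one, one of which is negative. The weights are built from the following numbers, whose existence is proved in the Appendix.

**Lemma V.4.** *There are numbers $\frac13=q_0=q_1<q_2<\dots<q_L=\frac12$ such that*
$$\sum_{i\in I_j}\frac{q_j-q_i}{1-q_i}=1-\frac{q_j}{q_{j+1}},\qquad 2\le j\le L-1. \tag{6}$$
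*The increments $q_j-q_{j-1}$ are nondecreasing, and $\theta=q_2-q_1$ satisfies*
$$\theta\le\frac16\prod_{j=2}^{L-1}\frac2{\ell_j}. \tag{7}$$

Let $p=1-q_1/q_2$, so that $0<p\le3\theta$. Let $p_{ij}=(q_j-q_i)/(1-q_i)$. We weight the modes as follows.

| Pair | Weights of the modes |
|---|---|
| $0$, and $e$ if present | single mode: $1$ |
| $1$ | idle: $1+p$; mode $0$: $p$; crossed: $-2p$ |
| $2\le j\le L-1$ | idle: $q_j/q_{j+1}$; mode $i\in I_j$: $p_{ij}$ |
| $L$ | $1/2$ for each mode |

The weights of each pair sum to one; for $2\le j\le L-1$ this is (6).

Fix a horizon $T$, and let $\omega$ range over the choices of modes for the $\lfloor T/B\rfloor$ paired graphs before time $T$. Let $\mu(\omega)$ be the product of the weights over all pairs and all these steps. Then
$$\sum_\omega\mu(\omega)=1,\qquad\sum_\omega|\mu(\omega)|=(1+4p)^{\lfloor T/B\rfloor}. \tag{8}$$

The *virtual network* has as wirings the weighted means $\bar P_{ij}$ of the real wirings. Its state is
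$$\bar\Xi_j(k)=\sum_\omega\mu(\omega)\,\Xi_j(k;\omega),\qquad k\le T.$$
Put $\psi_j=[\,q_j\ \ 1-q_j\,]$ and $\psi_e=1$. We regard $\psi_j\bar\Xi_j$ as the *second mass* of pair $j$.

**Lemma V.5.** *For every channel $j\to i$ we have $\psi_i\bar P_{ij}=\psi_j$. Consequently, for every smooth anonymous scheme, if all second masses vanish at time $0$ then they vanish at all times $k\le T$.*

*Proof.* The rows of $\bar P_{ij}$ sum to one, so it suffices to check the first entry of $\psi_i\bar P_{ij}$.

- For $0\to1$, the wiring is $P_=$ and $q_1=q_0$.
- For $j\to j+1$ with $j\ge1$, the mean wiring is $\frac{q_j}{q_{j+1}}P_=+\big(1-\frac{q_j}{q_{j+1}}\big)P_b$. For $j=1$ this uses $(1+p)-2p=q_1/q_2$. The entry is $q_j$.
- For a backward channel $j\to i$ with $j\ge2$, the mean wiring is $(1-p_{ij})P_=+p_{ij}P_a$. The entry is $q_i+p_{ij}(1-q_i)=q_j$.
- For $1\to0$, the mean wiring is $(1+p)P_=+pP_a-2pP_\times$. The entry is $\frac{1+p}3+p-\frac{4p}3=\frac13=q_1$.
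- For channels leaving pair $L$, all entries of the mean wiring equal $\frac12=q_L$.
- For $e\to0$, we have $\psi_0[1\ 1]^T=1=\psi_e$.

The matrix $\Xi_j(k;\omega)$ depends only on the modes before step $k$, while $P_{ij}(k)$ depends only on those at step $k$. Since $\mu$ is a product whose factors each sum to one, $\bar\Xi$ satisfies (5) with $\bar P_{ij}$ in place of $P_{ij}(k)$.

Multiplying on the left by $\psi_i$, we find that $\eta_i=\psi_i\bar\Xi_i$ obeys
$$\eta_i(k+1)=\eta_i(k)\,C_i(k)+\sum_{j\to i}\eta_j(k)\,E_{ij}(k),$$
again without the sum at steps with no edges. This recursion is homogeneous, which proves the second claim. ∎

## VI. Theoretical analysis

We prove two lemmas and then combine them. The first shows that each regular epoch of d-RC contracts the error.

**Lemma VI.1.** *Let $W$ be as in Proposition V.1, and let $\mathbf 1^Tx=0$. Then*
$$\|Wx\|_2^2\le(1-\alpha)\|x\|_2^2,\qquad\alpha=\frac1{4BN^7(3N)^{N/2}}.$$

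*Proof.* We first bound the shares from below. For every group $h$,
$$R_h=\sum_t\sum_{v\subseteq h}n_v\,d_v(t)\,\beta_v(t)\le|h|\,N(1+r_h).$$
Let $g\to h$ be a selected arc. If $h\ne S$, every node of $h$ hears the witness class at the witness step, so $R_{gh}\ge|h|$. If $h=S$, then $R_{gh}\ge1\ge|h|/N$.

By (4), $\pi_h\ge\pi_gR_{gh}/R_h$. Hence $\pi_h\ge\pi_g/(N(1+r_h))$, with one more factor $1/N$ when $h=S$.

Every group is reached from a group of maximal $\pi$ by a simple path of at most $K-1$ selected arcs. Since $\sum_hr_h\le2(K-1)$, the arithmetic–geometric mean inequality bounds the product of the factors $1+r_h$ along this path by $3^{K-1}$. With (3) we obtain
$$\gamma=\frac{\min_g\pi_g}B\ge\frac1{2BN^3(3N)^{N/2}}. \tag{9}$$

We finish with the variance argument of [1]. Since $W$ is doubly stochastic,
$$\|x\|_2^2-\|Wx\|_2^2=\sum_i\sum_{j<l}W_{ij}W_{il}(x_j-x_l)^2.$$
Take a spanning tree of the union graph of the block, ignoring directions. A tree edge that comes from $(j,i)$ contributes the term
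$$W_{ii}W_{ij}(x_i-x_j)^2\ge\frac{\gamma}{2N^2}(x_i-x_j)^2.$$
By Cauchy–Schwarz, the squared differences over the tree sum to at least $(\max x-\min x)^2/N$. Since $\mathbf 1^Tx=0$, this is at least $\|x\|_2^2/N^2$. The decrease is therefore at least $\gamma\|x\|_2^2/(2N^4)$, and (9) concludes the proof. ∎

The second lemma uses an input with a large true mass and no second mass. The virtual network cannot average this input, and for a long time it is almost a convex combination of real networks.

**Lemma VI.2.** *Let $N\ge6$, $\Delta\ge2$ and $0<\varepsilon<1/10$. If a smooth anonymous scheme satisfies (2) at time $T$ for all inputs and all paired sequences, then*
$$T\ge\frac B2\Big(\prod_{j=2}^{L-1}\frac{\ell_j}2\Big)\ln\frac1{10\varepsilon}.$$

*Proof.* Take
$$u_{a_j}=1,\qquad u_{b_j}=-\frac{q_j}{1-q_j},$$
and $u_e=0$ if $N$ is odd. Then $\|u\|_\infty=1$, and all second masses vanish at time $0$.

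The increments of $q$ are nondecreasing, so $q_j\le\frac13+\frac j{6L}$. Since also $q_j\ge\frac13$,
$$u_{a_j}+u_{b_j}=\frac{1-2q_j}{1-q_j}\ge\frac32(1-2q_j)\ge\frac12\Big(1-\frac jL\Big).$$
Summing over $j$ and using $L\ge2$ gives
$$\bar u\ge\frac{L+1}{4(2L+3)}\ge\frac1{10}. \tag{10}$$

Apply (2) to the input $su$. For $s=0$ all estimates at time $T$ vanish. Divide by $s$ and let $s\to0$. For every $\omega$, both entries of $\Xi_0(T;\omega)h(T)$ are then within $\varepsilon$ of $\bar u$. So is their convex combination
$$X(\omega)=\psi_0\,\Xi_0(T;\omega)\,h(T).$$

The vector $h(T)$ does not depend on $\omega$, so Lemma V.5 gives $\sum_\omega\mu(\omega)X(\omega)=0$. By (8) and (10),
$$\frac1{10}\le\bar u=\Big|\sum_\omega\mu(\omega)\big(X(\omega)-\bar u\big)\Big|\le\varepsilon(1+4p)^{\lfloor T/B\rfloor}\le\varepsilon\,e^{12\theta T/B}.$$
Taking logarithms and using (7) proves the claim. ∎

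**Theorem VI.3.** *Let $N\ge6$, $B\ge1$, $0<\varepsilon<1/10$ and $L=\lfloor N/2\rfloor-1$. Under Assumptions II.1 and II.2,*
$$B\,\frac{(L-1)!}{2^{L-1}}\,\ln\frac1{10\varepsilon}\ \le\ T_\varepsilon(N,B)\ \le\ 10\,B^2N^8(3N)^{N/2}\ln\frac N{\varepsilon^2}.$$
*The upper bound is achieved by d-RC. For fixed $B$ and $\varepsilon$,*
$$\log T_\varepsilon(N,B)=\tfrac N2\log N+O(N).$$

*Proof.* The lower bound is Lemma VI.2 with $\Delta=L$, for which $\ell_j=j$.

For the upper bound, run d-RC. By Proposition V.1 it preserves the mean of $x$. By Lemma III.1, at most $N-1$ epochs have a first block that is not regular, and these leave $x$ unchanged. By Lemma VI.1, every other epoch multiplies $\|x-\bar u\mathbf 1\|_2^2$ by at most $1-\alpha$.

This quantity is initially at most $N\|u\|_\infty^2$. So (2) holds at all times after
$$N-1+\big\lceil\alpha^{-1}\ln(N/\varepsilon^2)\big\rceil$$
epochs. Each epoch lasts $2NB$ steps, which gives the stated bound. The last claim follows from Stirling's formula. ∎

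**Corollary VI.4 (Bounded degrees).** *Let $N,B,\varepsilon$ be as in Theorem VI.3. Even if all in-degrees and out-degrees are promised to be at most $6$, every smooth anonymous scheme needs at least $B\,2^{\lfloor N/2\rfloor-6}\ln\frac1{10\varepsilon}$ steps to reach accuracy $\varepsilon$.*

*Proof.* Take $\Delta=4$ in Lemma VI.2. The product is at least $2^{L-4}$. ∎

**Corollary VI.5 (Optimization).** *Consider an anonymous method for minimizing $\sum_if_i$, started at $0$. Suppose that its updates have the form (1), except that the differentiable maps may also use values, gradients, Hessians or proximal points of the local cost. Suppose that at time $T$ it guarantees*
$$\max_i|x_i(T)-x^*|\le\varepsilon\max_j|f_j'(0)|$$
*for all costs $f_i(x)=\frac12(x-u_i)^2$, where $x^*$ is the minimizer. Then $T$ obeys the lower bound of Theorem VI.3.*

*Proof.* All these local quantities are differentiable in $u_i$ and in the query point. The method is therefore a smooth anonymous scheme in which node $i$ stores $u_i$. Moreover $x^*=\bar u$ and $|f_j'(0)|=|u_j|$, so Lemma VI.2 applies. ∎

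This covers subgradient-push [6], Push-DIGing [7] and Newton-Raphson Consensus run over push-sum, with any data-independent step-sizes.

**Remark VI.6.** The proof of Proposition V.3 is unchanged if each node starts with the index of its pair as a name. For $B=1$, a node then sees the same named neighbors on the same ports at every step, and may keep one counter per port. Thus the lower bound holds even when no name is shared by more than two nodes. For odd $N$ it also holds with a unique leader, namely $e$. With distinct names, in contrast, flooding is a linear scheme that is exact after $(N-1)B$ steps.

**Remark VI.7.** The lower bound uses differentiability only along the trajectory with zero input, and uses (2) only for arbitrarily small inputs. Some smoothness is necessary, because history trees are exact in $2N-2$ steps for $B=1$ [15]. Letting $\varepsilon\to0$ in Lemma VI.2 shows that no smooth anonymous scheme is exact within a fixed finite time when $N\ge6$.

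## VII. Numerical Examples

The smallest instance can be checked by hand. For $N=6$ we have $q=(\frac13,\frac13,\frac12)$ and $p=\frac13$. The three modes of pair $1$ have weights $\frac43$, $\frac13$ and $-\frac23$. The proof of Lemma VI.2 then shows that, for $B=1$, every smooth anonymous scheme has worst-case error at least $\frac1{10}(3/7)^T$ at time $T$.

The table evaluates the lower bound of Theorem VI.3 for $B=1$ and $\varepsilon=10^{-2}$, rounded down. These are values of the formula, and no simulation is involved.

| $N$ | 20 | 30 | 40 | 60 |
|---|---|---|---|---|
| Any smooth anonymous scheme needs at least | $362$ | $1.7\cdot10^{6}$ | $5.6\cdot10^{10}$ | $2.6\cdot10^{21}$ |
| Flooding with distinct names needs at most | $19$ | $29$ | $39$ | $59$ |

## VIII. Conclusions

We determined the worst-case time of smooth anonymous averaging over time-varying directed graphs, up to a factor $2^{O(N)}$ for fixed $B$ and accuracy. No amount of memory, momentum or differentiable nonlinearity makes this time polynomial. A polynomial-time design must break symmetry, use non-smooth operations, or restrict the graphs.

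Several questions remain. Our bounds differ in the factor $2^{O(N)}$ and by one power of $B$. The algorithm d-RC exchanges views and serves mainly to show that the exponent is right; we do not know whether a scheme with constant memory achieves its guarantee. Finally, the lower bound relies on time variation, and it leaves open the optimal time on an unknown fixed directed graph.

## Appendix: Proof of Lemma V.4

For a parameter $\vartheta\in[0,\frac16]$, put $q_0=q_1=\frac13$ and $q_2=\frac13+\vartheta$. For $2\le j\le L-1$ define
$$s_j=\sum_{i\in I_j}\frac{q_j-q_i}{1-q_i},\qquad q_{j+1}=\frac{q_j}{\max\{1-s_j,\ 2q_j\}}.$$
If $\frac13\le q_0\le\dots\le q_j\le\frac12$, then $s_j\ge0$ and the denominator lies in $[2q_j,1]$. Hence $q_j\le q_{j+1}\le\frac12$. By induction, the sequence is well defined, nondecreasing, bounded by $\frac12$, and continuous in $\vartheta$.

We have $q_L=\frac13$ for $\vartheta=0$ and $q_L=\frac12$ for $\vartheta=\frac16$. Let $\theta>0$ be the smallest parameter for which $q_L=\frac12$.

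For $\vartheta<\theta$, every $q_{j+1}$ is below $\frac12$. The maximum is therefore attained by its first argument, so that $(1-s_j)q_{j+1}=q_j$. By continuity this identity also holds at $\vartheta=\theta$, which is (6).

Take $\vartheta=\theta$ and write $\delta_j=q_j-q_{j-1}$, so that $\delta_1=0$ and $\delta_2=\theta$. For $i\in I_j$ we have $q_j-q_i\ge\delta_j$ and $1-q_i\le\frac23$. Hence, for $2\le j\le L-1$,
$$\delta_{j+1}=q_{j+1}s_j\ge\frac13\cdot\ell_j\cdot\frac32\,\delta_j=\frac{\ell_j}2\,\delta_j.$$
Since $\ell_j\ge2$ for $j\ge2$, the increments are nondecreasing, and they are positive from $j=2$ on. Finally,
$$\frac16\ge\delta_L\ge\theta\prod_{j=2}^{L-1}\frac{\ell_j}2,$$
which is (7). ∎

## References

[1] A. Nedić, A. Olshevsky, A. Ozdaglar and J. N. Tsitsiklis, "On distributed averaging algorithms and quantization effects," *IEEE Trans. Autom. Control*, 2009.

[2] A. Olshevsky, "Linear time average consensus on fixed graphs and implications for decentralized optimization and multi-agent control," arXiv:1411.4186.

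[3] A. Olshevsky and J. N. Tsitsiklis, "A lower bound for distributed averaging algorithms," arXiv:1003.5941.

[4] D. Kempe, A. Dobra and J. Gehrke, "Gossip-based computation of aggregate information," *FOCS*, 2003.

[5] F. Bénézit, V. Blondel, P. Thiran, J. Tsitsiklis and M. Vetterli, "Weighted gossip: Distributed averaging using non-doubly stochastic matrices," *ISIT*, 2010.

[6] A. Nedić and A. Olshevsky, "Distributed optimization over time-varying directed graphs," *IEEE Trans. Autom. Control*, 2015.

[7] A. Nedić, A. Olshevsky and W. Shi, "Achieving geometric convergence for distributed optimization over time-varying graphs," *SIAM J. Optim.*, 2017.

[8] A. Nedić, A. Olshevsky and M. G. Rabbat, "Network topology and communication-computation tradeoffs in decentralized optimization," *Proc. IEEE*, 2018.

[9] C. N. Hadjicostis, N. H. Vaidya and A. D. Domínguez-García, "Robust distributed average consensus via exchange of running sums," *IEEE Trans. Autom. Control*, 2016.

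[10] N. Bof, R. Carli, G. Notarstefano, L. Schenato and D. Varagnolo, "Newton-Raphson Consensus under asynchronous and lossy communications for peer-to-peer networks," arXiv preprint, July 2017.

[11] A. Olshevsky and J. N. Tsitsiklis, "Convergence speed in distributed consensus and averaging," *SIAM Review*, 2011.

[12] B. Gerencsér and M. Kornyik, "On convergence rate bounds for Markovian push-sum algorithms," arXiv:2611.30824.

[13] B. Charron-Bost and P. Lambein-Monette, "Randomization and quantization for average consensus," arXiv:1804.10919.

[14] G. A. Di Luna and G. Viglietta, "Computing in anonymous dynamic networks is linear," *FOCS*, 2022.

[15] G. Viglietta, "History trees and their applications," arXiv:2404.02673.

[16] G. A. Di Luna and G. Viglietta, "Computation in anonymous directed dynamic networks: Exact worst-case termination time and network-wise intractability," arXiv:2611.01761.

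[17] P. Boldi and S. Vigna, "Fibrations of graphs," *Discrete Math.*, 2002.

[18] H. Pashayan, J. J. Wallman and S. D. Bartlett, "Estimating outcome probabilities of quantum circuits using quasiprobabilities," *Phys. Rev. Lett.*, 2015.
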